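\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tK}{\widetilde K}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}

\title{Linear asymptotic stability of gradient-power compactons: oscillation structure and real spectrum of the generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

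\begin{document}
\maketitle

\begin{abstract}
The gradient-power deformation of the Rosenau--Hyman equation, with exponents $p>1$ and $r>0$, has compactons whenever $pr>1$. For $r\ge1$, Villatoro computed the spectrum of a self-adjoint factor of the linearisation. He left open the generator itself, a third-order operator that degenerates at the edges and at the crest and has no known Hamiltonian structure. We settle the linear stability problem in the whole range $pr>1$, edge-cusped waves included. An explicit substitution removes the translation and speed modes and turns the generator into a cubic string with an oscillation kernel. Under the edge condition imposed by the surrounding vacuum, the spectrum consists of a Jordan block of size two at the origin and simple negative eigenvalues $-\nu_n$. We prove a Weyl law for them and evaluate $\sum1/\nu_n$ in closed form. The linearised flow is a compact semigroup in a weighted energy space, and every solution converges to a shift of position and speed at the sharp rate $e^{-\nu_1t}$. We also classify all linear conditions that feed the flux at the rear edge back to the front. In particular, the spectrum is purely imaginary in every periodic box. For $p=2$, the decay rate of a compacton of speed $c$ and half-width $\ell$ exceeds $(4r+1)c/(3\ell)$.
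\end{abstract}

\noindent\textbf{Keywords.} Compactons; degenerate dispersion; linear asymptotic stability; Evans function; oscillation kernels; cubic string.

\noindent\textbf{MSC 2020.} 35Q53; 35B35; 35C07; 34L15; 47D06.

\section{Introduction}

A compacton travels through a vacuum in which dispersion is switched off. Its stability problem is therefore posed on a bounded interval, for an operator whose leading coefficient vanishes at both ends. When the equation is Hamiltonian, much of the difficulty can be transferred to a self-adjoint operator of second order. Without that structure the third-order operator has to be studied directly.

The prototype is the equation $u_t+(u^p)_x+(u^p)_{xxx}=0$ of Rosenau and Hyman \cite{RH}, whose Hamiltonian form and conservation laws are surveyed in \cite{Hyman}. Villatoro \cite{V} embedded it in the family
\begin{equation}\label{eq:E}
u_t+\partial_xF_p(u)+\mu\,\partial_x^2\Psi_r\bigl(\partial_xF_p(u)\bigr)=0,\qquad F_p(u)=|u|^{p-1}u,\quad\Psi_r(q)=|q|^{r-1}q,
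\end{equation}
with $p>1$ and $r,\mu>0$. He found its compactons for $pr>1$ and showed that their edges are cusped for $r(p-1)>2$. For $r\ge1$ he wrote the linearised generator as $a\partial_z\mathcal S$, with $\mathcal S$ a singular Sturm--Liouville operator, and diagonalised $\mathcal S$. As he points out, this does not decide stability, since no Hamiltonian formulation is known for $r\ne1$. His evidence on the generator is a Galerkin computation for two pairs of exponents.

The other results closest to ours concern the Hamiltonian Cooper--Shepard--Sodano equations. Dey and Khare \cite{DK} applied classical stability criteria to their compactons. Germain, Harrop-Griffiths and Marzuola \cite{GHM} characterised ground states variationally and, for one nonlinearity, solved the linearised equation with zero flux at the leading edge. Hakkaev, Ramadan and Stefanov \cite{HRS} found the threshold for spectral stability by an index count. None of these methods is available for \eqref{eq:E} when $r\neq1$. Moreover, degenerate dispersion can make an equation ill-posed \cite{ASWY}, so information on eigenvalues alone would not settle the question.

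We obtain three results, each valid for all $p>1$ and $r>1/p$. First, the generator factorises exactly, modulo its two symmetry modes, into three first-order operators with positive coefficients (Theorem~\ref{thm:fact}). As a result its Evans function is
\[
E(\lambda)=\prod_{n\ge1}\Bigl(1+\frac{\lambda}{\nu_n}\Bigr),\qquad0<\nu_1<\nu_2<\cdots,
\]
with explicit asymptotics for $\nu_n$ and an explicit value of $\sum1/\nu_n$ (Theorem~\ref{thm:evans}).

Second, the role of the edges can be described completely. Let $j$ be the linearised mass flux and $(-\ell,\ell)$ the support. Under the condition $j(\ell)=\theta j(-\ell)$, the non-zero eigenvalues are the non-zero roots of $E(\lambda)=\theta E(-\lambda)$. They are damped for $|\theta|<1$, neutral for $|\theta|=1$ and unstable for $|\theta|>1$ (Theorem~\ref{thm:spec}). The problem on the line corresponds to $\theta=0$, and there the eigenvalues are real.

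Third, the linearised evolution with $\theta=0$ is well posed in an explicit weighted space. Every solution approaches a combination of the translation and speed modes at the rate $e^{-\nu_1t}$ (Theorem~\ref{thm:main}). The excess mass is left behind as a stationary shelf.

The tools have classical origins. The factorisation is of P\'olya's type \cite{Polya}, and the reality of the spectrum comes from the theory of oscillation kernels \cite{GK,Pinkus}. Lundmark and Szmigielski \cite{LS} applied that theory to the cubic string in the Lax pair of the Degasperis--Procesi equation. In stability theory, total positivity has been used for the self-adjoint factor (see \cite{AL} and its references), whereas we apply it to the generator. Removing symmetry modes by a substitution is in the spirit of the dual problem for KdV \cite{Martel}. One-sided weights go back to Kato \cite{Kato}, and their use to open a spectral gap to Pego and Weinstein \cite{PW}.

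Section~\ref{sec:lin} sets up the linearisation and the edge conditions. Section~\ref{sec:fact} gives the factorisation, Section~\ref{sec:spec} the spectrum and Section~\ref{sec:semi} the evolution. Section~\ref{sec:disc} comments on the scope of the results.

\section{The compactons and their linearisation}\label{sec:lin}

Throughout, $p>1$, $pr>1$ and $\mu,c>0$. We put
\[
\fa=\frac{pr-1}{(p-1)(r+1)},\qquad\fb=\frac r{r+1},\qquad\alpha=\frac{r+1}{pr-1},\qquad\sigma=\frac{p(r-1)}{r+1}.
\]
By \cite[Theorem 3.1]{V}, the compacton $u=U(z)$, $z=x-ct$, is even and positive on $I=(-\ell,\ell)$, where
\begin{equation}\label{eq:profile}
U=Ay^{1/(p-1)},\qquad B_y(\fa,\fb)=\Bigl(1-\frac{|z|}\ell\Bigr)B(\fa,\fb),\qquad A^{p-1}=\frac{2pc}{p+1}.
\end{equation}
Here $B_y$ and $B$ are the incomplete and complete beta functions. The half-width $\ell$ is an explicit multiple of $A^\sigma$, so that $\partial_cU=(U-\sigma zU')/((p-1)c)$. With
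\[
W=U^p,\qquad a=pU^{p-1},\qquad b=r|W'|^{r-1},
\]
the profile equation and its first integral read
\begin{equation}\label{eq:ode}
\mu bW''=cU-W,\qquad\mu bW'^2=\tfrac{r+1}2\bigl(A^{p-1}U^{p+1}-W^2\bigr).
\end{equation}
Near the crest $z=0$, $b$ is comparable to $|z|^{1-1/r}$. Thus $1/b\in L^1_{\rm loc}(I)$, while $bW'$, $bU'$ and $bW''$ belong to $C^1(I)$.

We call $z=\ell$ the front and $z=-\ell$ the rear, and set $d=\ell-|z|$. At an edge, $f\simeq d^s$ means that $f=Cd^s(1+f_1)$ with $C>0$, where $f_1$ and all its derivatives with respect to $\log d$ are $O(d^\varepsilon)$ for some $\varepsilon>0$. By \eqref{eq:profile}, $y$ is an analytic function of $d^{1/\fa}$ with a simple zero. Together with \eqref{eq:ode} this gives
\[
U\simeq d^\alpha,\qquad bW'^2\simeq d^{(p+1)\alpha},\qquad ab\simeq d^2 .
\]
The following exponents will be used constantly:
\[
m_1=p\alpha>1,\qquad m_2=\alpha+1>1,\qquad m=m_1+m_2>2 .
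\]

In the moving frame, the linearisation of \eqref{eq:E} about $U$ is
\begin{equation}\label{eq:lin}
v_t+j'=0,\qquad j=\eta-cv+\mu G',\qquad\eta=av,\qquad\eta'=G/b,
\end{equation}
where the prime is $\partial_z$. In the notation of \cite{V}, $j=-\mathcal S\eta$ and $\eta_t=a\partial_z\mathcal S\eta$. For $r<1$, where $\Psi_r$ is not differentiable at zero, \eqref{eq:lin} is obtained by writing the dispersive flux $g$ implicitly as $\partial_xF_p(u)=\Psi_{1/r}(g)$, which is a $C^1$ relation. We call $v$ \emph{regular} if $\eta,G,j$ are locally absolutely continuous on $I$. This includes the transmission conditions at the crest.

A \emph{mode} with exponent $\lambda$ is a regular solution of $\lambda v+j'=0$ with $v\in L^1(I)$. Its flux has limits $j(\pm\ell)$, and we consider the edge conditions
\begin{equation}\label{eq:bc}
j(\ell)=\theta\,j(-\ell),\qquad\theta\in\mathbb C .
\end{equation}
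Outside the support both nonlinear fluxes are of higher order, since $p>1$ and $pr>1$. There $j=-cv$ and $v_t=cv'$, so the vacuum enters at the front and leaves at the rear. On the line, with no disturbance ahead of the wave, continuity of $j$ therefore requires $\theta=0$.

For regular $v$ define
\[
R=\mu W'G-(cU-W)\eta,\qquad\Lambda=pWj-(p+1)R .
\]
Differentiation and \eqref{eq:ode} give
\begin{equation}\label{eq:R}
R'=W'j,\qquad R=\mu bW'^2(v/U')'\quad(z\ne0),\qquad\Lambda'=pU^{p+1}(j/U)'.
\end{equation}

\begin{lemma}[Behaviour at an edge]\label{lem:edge}
Let $v$ be regular, and fix one of the edges.
\begin{enumerate}
\item[(i)] If $v$ is integrable there and $j$ has a finite limit $j_0$, then $\Lambda/W\to-j_0$.
\item[(ii)] If $\Lambda=O(W)$, then $v$ is integrable there and $\eta,G\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:R}, $R=R_0+(j_0+o(1))W$ for a constant $R_0$. If $R_0\ne0$, the second identity in \eqref{eq:R} gives $|v|\sim Cd^{-m_1}$, which is not integrable. Hence $R/W\to j_0$, and the claim follows.

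(ii) Divide the third identity by $U^{p+1}$ and integrate by parts. This gives $j/U=O(1/U)$, so $j$ is bounded and $R=O(W)$. Then $(v/U')'=O(d^{-\alpha})$ and $v=O(d^{\alpha-1}+|\log d|)$. Consequently $\eta=av\to0$ and $\mu G=R/W'+(cU-W)v/U'\to0$.
\end{proof}

In particular, extending the fluxes $\eta$ and $G$ of a mode by zero creates no point masses at the edges.

\section{Exact factorisation of the generator}\label{sec:fact}

Set $h=pU^{2p+1}$ and $\beta=\mu bU^{-p-2}$, so that $h\beta=\mu ab$, and define
\begin{equation}\label{eq:L}
\cL\psi=-h(\beta\psi'')'+\bigl(2U^{p-1}-(p+1)c\bigr)\psi'.
\end{equation}
We also need
\[
M(z)=\int_z^\ell U,\qquad P(z)=\int_z^\ell U^{p+1},\qquad\kappa=p+1+\sigma,\qquad C_0=\frac{p(p-1)c}{p+1}.
\]
Note that $\kappa=(2pr+r+1)/(r+1)>0$. Write $M_0=M(-\ell)$ and $P_0=P(-\ell)$, and put
\begin{equation}\label{eq:phi}
\phi=\kappa P-(\kappa-p)WM,\qquad N=W'\phi-W\phi'=h+\kappa W'P .
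\end{equation}
The last equality follows from $\phi'=-pU^{p+1}-(\kappa-p)W'M$. Finally, let
\[
\rho_1=\frac N{\phi^2},\qquad\rho_2=\frac\phi{\beta N^2},\qquad\rho_3=\frac{N\phi}h,\qquad D_i=\rho_i^{-1}\partial_z .
\]

\begin{theorem}[Factorisation]\label{thm:fact}
The following hold.
\begin{enumerate}
\item[(i)] Let $v=-w'$ and $\psi'=pU^{p+1}(w/U)'$. Then $v$ is regular if and only if $\psi'$, $\beta\psi''$ and $\cL\psi$ are locally absolutely continuous. In that case $\cL\psi=\Lambda$.
\item[(ii)] The functions $\phi$ and $N$ are positive on $I$, and $\cL$ annihilates $1$, $W$ and $\phi$. For $\psi=\phi Y$,
\begin{equation}\label{eq:polya}
D_2D_1Y=\beta(N\psi''-N'\psi')+C_0\psi,\qquad\cL\psi=-\phi\,D_3D_2D_1Y .
\end{equation}
\item[(iii)] The functions $\rho_1,\rho_3$ are continuous on $I$, and $\rho_2\in L^1_{\rm loc}(I)$. Each function below is $\simeq d^s$ at the edges, with $s$ as listed.
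\[
\begin{array}{lccccc}
\toprule
&\phi&N&\rho_1&\rho_2&\rho_3\\
\midrule
\text{front}&m&m+m_1-1&-m_2-1&-m_1-1&m\\
\text{rear}&0&m_1-1&m_1-1&m_2-1&-m\\
\bottomrule
\end{array}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We have
\[
\psi'=-U\eta-W'w,\qquad b\psi''=-UG-bU'\eta-bW''w+bW'v .
\]
Hence $\eta,G$ are locally absolutely continuous exactly when $\psi',\beta\psi''$ are. Away from the crest $\psi'/W'=-Uv/U'-w$, whose derivative is $-U(v/U')'$. By \eqref{eq:R},
\[
U^{-p-1}R=-\beta(W'\psi''-W''\psi').
\]
Differentiate this identity. The left side gives $W'\Lambda/h$. By \eqref{eq:ode},
\begin{equation}\label{eq:LW}
h(\beta W'')'=\bigl(2U^{p-1}-(p+1)c\bigr)W',
\end{equation}
so the right side gives $W'\cL\psi/h$. Thus $\Lambda=\cL\psi$, and the statement about $j$ follows.

(ii) and (iii). Equation \eqref{eq:LW} says that $\cL W=0$. Using $h'=(2p+1)U^{p+1}W'$, the identity $p-\sigma=2p/(r+1)$ and \eqref{eq:ode}, we find for $z\neq0$
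\begin{equation}\label{eq:N}
\Bigl(\frac N{W'}\Bigr)'=U^{p+1}\,\frac{(p-\sigma)\mu bW'^2-pW(cU-W)}{\mu bW'^2}=\frac{C_0W}{\beta W'^2}.
\end{equation}
Equivalently, $\beta(\phi'W''-\phi''W')=C_0$. The function $\beta\phi''$ is locally absolutely continuous by the formula for $\phi'$. Differentiating the last identity and using \eqref{eq:LW} gives $\cL\phi=0$.

For $z\le0$, \eqref{eq:phi} shows that $N>0$. On $(0,\ell)$, the function $N/W'=h/W'+\kappa P$ is increasing by \eqref{eq:N} and tends to zero at the front. It is therefore negative, so $N>0$ there too. Since $\phi/W\to0$ at the front, $\phi=W\int_z^\ell N/W^2>0$.

We have $h\simeq d^{m+m_1-1}$ and $\beta\simeq d^{3-m-m_1}$. Integrating \eqref{eq:N} and then $N/W^2$ from the front gives the first two entries of the first row of the table. Those of the second row are read off from \eqref{eq:phi}. The rest of (iii) follows from the definitions.

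Finally, $D_1Y=(\phi\psi'-\phi'\psi)/N$ and $N'=\phi W''-W\phi''$. The two formulas in \eqref{eq:polya} follow by differentiation from
\[
\beta(N'\phi'-N\phi'')=C_0\phi,\qquad h(\beta N')'=\bigl(2U^{p-1}-(p+1)c\bigr)N+C_0h .\qedhere
\]
\end{proof}

\begin{remark}[Meaning of the substitution]\label{rem:psi}
If $w=\int_z^\ell v$ and $\psi(\ell)=0$, then
\begin{equation}\label{eq:psi}
\psi=(p+1)\int_z^\ell Wv-W\int_z^\ell v .
\end{equation}
This is the variation of $\int_z^\ell u^{p+1}$ when the lower limit moves so as to keep the enclosed mass fixed. It vanishes for $v=U'$, and it equals $\phi/((p-1)c)$ for $v=\partial_cU$.
\end{remark}

\section{Spectrum of the generator}\label{sec:spec}

\subsection{The Evans function}

Introduce the integral operators
\[
J_1f=\int_{-\ell}^z\rho_1f,\qquad J_2f=\int_z^\ell\rho_2f,\qquad J_3f=\int_z^\ell\rho_3f,\qquad K=J_1J_2J_3 .
\]
The kernel of $K$ is
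\[
K(z,s)=\rho_3(s)\int_{-\ell}^{\min(z,s)}\rho_1(x)\int_x^s\rho_2(x')\dd x'\dd x .
\]
It satisfies $0\le K(z,s)\le k(s):=K(\ell,s)$. Since $(W/\phi)'=\rho_1$,
\begin{equation}\label{eq:k}
k(s)=\rho_3(s)\int_{-\ell}^s\rho_2\frac W\phi ,
\end{equation}
which is bounded by Theorem~\ref{thm:fact}(iii). Hence $V(z,s)=k(s)-K(z,s)$ is a bounded non-negative kernel that vanishes for $s\le z$. The Volterra equation
\begin{equation}\label{eq:volt}
Y(z)=1+\lambda\int_z^\ell V(z,s)Y(s)\dd s=1+\lambda\int_z^\ell\rho_1J_2J_3Y
\end{equation}
has a unique solution $Y(\cdot,\lambda)\in C(\bar I)$, entire in $\lambda$. By \eqref{eq:polya}, $\psi_+=\phi Y$ solves $\cL\psi=\lambda\psi$. We define the Evans function by
\[
E(\lambda)=Y(-\ell,\lambda).
\]

\begin{theorem}[Zeros of the Evans function]\label{thm:evans}
There is an infinite sequence $0<\nu_1<\nu_2<\cdots$ with the following properties.
\begin{enumerate}
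\item[(i)] The non-zero spectrum of $K$ on $C(\bar I)$ consists of the algebraically simple eigenvalues $1/\nu_n$, and $E(\lambda)=\prod_n(1+\lambda/\nu_n)$.
\item[(ii)] As $n\to\infty$, $\nu_n\sim\bigl(2\pi n/(\sqrt3\,L)\bigr)^3$, where
\[
L=\int_I\frac{\dd z}{(\mu ab)^{1/3}}=2\Bigl(\frac{(p+1)\ell}{c(r+1)(p-1)^2B(\fa,\fb)}\Bigr)^{1/3}B\Bigl(\frac\fa3,\frac{\fb+1}3\Bigr).
\]
\item[(iii)] One has $\nu_1>1/\Sigma$, where
\begin{equation}\label{eq:trace}
\Sigma:=\sum_n\frac1{\nu_n}=\frac{p+1}{p(p-1)c}\Bigl[\frac{(1+\sigma)(p+\sigma)}{p+1+\sigma}\,\frac{cM_0^2}{2P_0}-\sigma\ell\Bigr].
\end{equation}
\end{enumerate}
\end{theorem}

We use two classical theorems. The first is due to Kellogg and Gantmacher \cite{GK,Pinkus}. Let a continuous, not necessarily symmetric, kernel on a compact square satisfy $\det K(z_i,s_j)\ge0$ for all increasing $n$-tuples and $\det K(z_i,z_j)>0$ for all increasing $n$-tuples of interior points, for every $n$. Then its non-zero spectrum is an infinite sequence of positive, algebraically simple eigenvalues.

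The second is due to Valiron and Titchmarsh \cite{Titchmarsh}. Let $0<\varrho<1$, $\nu_n>0$ and $\log\prod(1+\lambda/\nu_n)\sim\pi\Delta\lambda^\varrho/\sin\pi\varrho$ as $\lambda\to+\infty$. Then $n\sim\Delta\nu_n^\varrho$.

\begin{proof}
\emph{Step 1: oscillation.} By the composition formula for determinants,
\[
\det K(z_i,s_j)=\prod_j\rho_3(s_j)\iint\det[\mathbf 1_{x_j<z_i}]\det[\mathbf 1_{x_i<x_j'}]\det[\mathbf 1_{x_i'<s_j}]\prod_i\rho_1(x_i)\rho_2(x_i')\dd x\dd x',
\]
where $x$ and $x'$ range over increasing $n$-tuples. Each determinant under the integral is $0$ or $1$. If $s_j=z_j$ are interior points, all three equal $1$ on the open set $z_{i-1}<x_i<x_i'<z_i$, where $z_0=-\ell$. The two determinantal conditions therefore hold.

The kernel $K(z,s)d(s)^{1/2}$ is continuous on the closed square. Against the finite measure $d(s)^{-1/2}\dd s$ it represents the operator $K$, and a change of variable turns this measure into Lebesgue measure. This proves the assertion about $K$.

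\emph{Step 2: the zeros of $E$.} From $K=k-V$ and \eqref{eq:volt},
\[
(1+\lambda K)Y(\cdot,\lambda)=E(\lambda).
\]
Thus a zero $\lambda$ of $E$ gives the eigenvalue $-1/\lambda$ of $K$. A multiple zero would give $(1+\lambda K)\partial_\lambda Y=Y/\lambda$, a Jordan chain, which is excluded. Conversely, if $(1+\lambda K)f=0$, then $f-\lambda Vf$ is constant. So $f$ is a multiple of $Y$, and $E(\lambda)=0$ if $f\neq0$. The zeros of $E$ are therefore the points $-\nu_n$, and they are simple.

\emph{Step 3: growth.} We claim that
\begin{equation}\label{eq:growth}
\log E(\lambda)=L\lambda^{1/3}+O(\log\lambda),\qquad\lambda\to+\infty .
\end{equation}
The functions $Y_1=Y$, $Y_2=\lambda J_2J_3Y$ and $Y_3=\lambda J_3Y$ are positive and satisfy
\[
-Y_1'=\rho_1Y_2,\qquad-Y_2'=\rho_2Y_3,\qquad-Y_3'=\lambda\rho_3Y_1 .
\]
Let $q=(\rho_1\rho_2\rho_3)^{1/3}=(\mu ab)^{-1/3}$, and put
\[
T=Y_1+Y_2+Y_3,\qquad Z=Y_1+\lambda^{-1/3}\frac{\rho_1}qY_2+\lambda^{-2/3}\frac{\rho_1\rho_2}{q^2}Y_3 .
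\]
Since $\rho_i'/\rho_i=O(1/d+1/|z|)$, we have
\[
-Z'/Z=\lambda^{1/3}q+O(1/d+1/|z|).
\]
Integrate over the two intervals on which $d,|z|\ge1/\lambda$. The total change of $\log Z$, from right to left, is $L\lambda^{1/3}+O(\log\lambda)$, because $q\simeq d^{-2/3}$ at the edges and $q=O(|z|^{-1/3})$ at the crest. At the four endpoints, $\log Z=\log T+O(\log\lambda)$.

Three short intervals remain. At $z=\ell-1/\lambda$, Gronwall's inequality in \eqref{eq:volt} gives $1\le T\le C$. Across $|z|\le1/\lambda$, $\log T$ changes by $O(1)$, since $0\le-T'\le(\rho_1+\rho_2+\lambda\rho_3)T$. For $z\le z_*=-\ell+1/\lambda$ we have $Y=Y_*+\lambda\int_z^{z_*}V(z,s)Y(s)\dd s$, where
\[
Y_*(z)=Y_1(z_*)+Y_2(z_*)\int_z^{z_*}\rho_1+Y_3(z_*)\int_z^{z_*}\rho_1(x)\int_x^{z_*}\rho_2(x')\dd x'\dd x .
\]
Hence $Y_*(-\ell)\le E(\lambda)\le CY_*(-\ell)$. At $z=-\ell$ the two integrals are comparable to $\lambda^{-m_1}$ and $\lambda^{-m}$. So $\log E=\log T(z_*)+O(\log\lambda)$, and \eqref{eq:growth} follows.

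The Taylor coefficients of $E$ are non-negative, so $E$ has order $1/3$. Hadamard's theorem completes (i), and the Valiron--Titchmarsh theorem gives (ii). The value of $L$ follows from \eqref{eq:profile} and the identity $\mu ab\,y'^2=c(r+1)(p-1)^2y^2(1-y)/(p+1)$, a consequence of \eqref{eq:ode}.

\emph{Step 4: the trace.} We have $\Sigma=E'(0)=\int_Ik$. By \eqref{eq:N}, $\rho_2W/\phi=-C_0^{-1}(W'/N)'$, and $W'/N\to1/(\kappa P_0)$ at the rear. With $\check P=P_0-P$, formula \eqref{eq:k} becomes
\[
C_0\kappa P_0\,k=\phi+\frac\kappa{p+1}\,\phi\check P\,(U^{-p-1})'.
\]
Integrate by parts twice, inserting the formula for $\phi'$ in between. All boundary terms are $O(d)$, and we obtain
\[
C_0\kappa P_0\Sigma=\Bigl(1-\frac\kappa{p+1}\Bigr)\int_I\phi+\frac{\kappa p}{p+1}\Bigl[\int_I\check P+(\kappa-p)\int_I(WM-\check P)\Bigr].
\]
By symmetry, $\int P=\int\check P=\ell P_0$ and $\int WM=\frac12M_0\int W$. Integrating the first equation in \eqref{eq:ode} gives $\int W=cM_0$. Therefore
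\[
C_0\kappa P_0\Sigma=\tfrac12(\kappa-p)(\kappa-1)cM_0^2-\kappa\sigma\ell P_0,
\]
which is \eqref{eq:trace}.
\end{proof}

\subsection{Classification of the edge conditions}

Let $\Theta(\omega)=2\sum_n\arctan(\omega/\nu_n)$. This is an odd increasing bijection of $\R$.

\begin{theorem}[Spectrum of the generator]\label{thm:spec}
For each $\lambda\ne0$ the modes with exponent $\lambda$ form a one-dimensional space. For a non-zero mode, $(j(\ell),j(-\ell))$ is a non-zero multiple of $(E(\lambda),E(-\lambda))$. Hence the non-zero eigenvalues under \eqref{eq:bc} are the non-zero roots of $E(\lambda)=\theta E(-\lambda)$. There are infinitely many of them, and they are located as follows.
\begin{enumerate}
\item[(i)] If $\theta=0$, they are the numbers $-\nu_n$.
\item[(ii)] If $|\theta|<1$, all have $\re\lambda<0$. If $|\theta|>1$, all have $\re\lambda>0$.
\item[(iii)] If $|\theta|=1$, they are the numbers $i\omega$ with $\omega\in\R\setminus\{0\}$ and $e^{i\Theta(\omega)}=\theta$.
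\end{enumerate}
\end{theorem}

\begin{proof}
Let $v$ be a regular solution of $\lambda v+j'=0$. Put $w=j/\lambda$ and $\psi=\Lambda/\lambda$. By \eqref{eq:R} and Theorem~\ref{thm:fact}(i), $\cL\psi=\lambda\psi$. If $\psi=0$, then $v$ is a multiple of $U'$, so $j=0$ and $v=0$. The map $v\mapsto\psi$ is thus a bijection between two solution spaces of dimension three. By Lemma~\ref{lem:edge}, $v$ is a mode if and only if $\psi=O(W)$ at both edges, and then
\begin{equation}\label{eq:lim}
\psi/W\to-j(\pm\ell)/\lambda\qquad\text{as }z\to\pm\ell .
\end{equation}

Near the front, multiply $\cL\psi=\lambda\psi$ by $d$ and use $-\log d$ as the variable. The result is an exponentially small perturbation of an equation with constant coefficients that do not depend on $\lambda$. Since $\cL$ annihilates $1,W,\phi$, its characteristic roots correspond to the powers $d^0,d^{m_1},d^m$. These are distinct. By Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL}, there is a basis of solutions asymptotic to $1,W,\phi$, with asymptotics that can be differentiated twice. The third solution is $\psi_+$.

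The reflection $z\mapsto-z$ changes the sign of $\cL$. So the same holds at the rear, where the smallest solution is $\psi_-(z,\lambda)=\psi_+(-z,-\lambda)$. At each edge the condition $\psi=O(W)$ has codimension one. A non-zero mode therefore exists.

Let $\Omega$ be $\beta$ times the Wronskian of three solutions. It is constant on $I$, and for $\lambda=0$ we have $\Omega(\phi,W,1)=C_0$. Evaluate it at the front, for $\psi$ associated with a mode and any solution $\tilde\psi$. This gives
\[
\Omega(\psi_+,\psi,\tilde\psi)=C_0\,\tilde\psi(\ell)\lim_{z\to\ell}\psi/W .
\]
Reflection changes the sign of $\Omega$, so likewise
\[
\Omega(\psi_-,\psi,\tilde\psi)=-C_0\,\tilde\psi(-\ell)\lim_{z\to-\ell}\psi/W .
\]
Take $\tilde\psi=\psi_-$ in the first formula and $\tilde\psi=\psi_+$ in the second. We have $\psi_+(-\ell)=\kappa P_0E(\lambda)$ and $\psi_-(\ell)=\kappa P_0E(-\lambda)$. The antisymmetry of $\Omega$ and \eqref{eq:lim} then give
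\[
E(-\lambda)\,j(\ell)=E(\lambda)\,j(-\ell).
\]
By Theorem~\ref{thm:evans}, $E(\lambda)$ and $E(-\lambda)$ never vanish together. If a non-zero mode had $j(\pm\ell)=0$, then $\psi$ would be a multiple of both $\psi_+$ and $\psi_-$, and both values of $E$ would vanish. This proves the first two assertions.

Finally,
\begin{equation}\label{eq:blaschke}
\frac{E(\lambda)}{E(-\lambda)}=\prod_n\frac{\nu_n+\lambda}{\nu_n-\lambda}.
\end{equation}
Every factor has modulus greater than, equal to or less than one according as $\re\lambda$ is positive, zero or negative. At $\lambda=i\omega$ the product is $e^{i\Theta(\omega)}$. This gives (i)--(iii). The function $E(\lambda)-\theta E(-\lambda)$ is entire of order at most $1/3$ and is not a polynomial, so it has infinitely many zeros.
\end{proof}

\begin{corollary}[The line and the periodic box]\label{cor:box}
On $\R$, the linearised equation has no non-zero solution $e^{\lambda t}v(z)$ with $v\in L^1(\R)$, $\re\lambda\ge0$ and $\lambda\ne0$. On a circle of length $2\ell+ct_0$, with $t_0\ge0$, the non-zero eigenvalues are exactly the numbers $i\omega$ with
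\[
\Theta(\omega)+t_0\omega\in2\pi\mathbb Z\setminus\{0\}.
\]
\end{corollary}

\begin{proof}
The flux is continuous across the edges, and in the vacuum it is a multiple of $e^{\lambda z/c}$. On the line, integrability ahead of the wave forces $j(\ell)=0$, and Theorem~\ref{thm:spec}(i) applies. On the circle, $j(\ell)=e^{-\lambda t_0}j(-\ell)$. Comparing moduli with \eqref{eq:blaschke} forces $\re\lambda=0$.
\end{proof}

\begin{corollary}[The case $p=2$]
For $p=2$ and every $r>1/2$,
\[
\sum_n\frac1{\nu_n}=\frac{3\ell}{(4r+1)c},\qquad\nu_1>\frac{(4r+1)c}{3\ell}.
\]
\end{corollary}

\begin{proof}
Here $A=4c/3$, $\fa+\fb=1+\sigma$ and $\int U^n=2\ell A^nB(\fa+n,\fb)/B(\fa,\fb)$. The bracket in \eqref{eq:trace} is therefore
\[
\frac{3\ell}4\,\frac{\fa(2+\sigma)^2}{(\fa+1)(\fa+2)}-\sigma\ell=\frac{2\ell}{4r+1}.\qedhere
\]
\end{proof}

\begin{remark}[Comparison with the Galerkin diagnostic]
Since $\Theta(\omega)<2\Sigma\omega$ for $\omega>0$, the lowest frequency exceeds $\pi/(2\Sigma)$ for $\theta=-1$ and $\pi/\Sigma$ for $\theta=1$. For $p=2$ and $c=\mu=1$, the half-widths given in \cite{V} yield $\pi/(2\Sigma)\approx2.08$ for $r=3$ and $4.09$ for $r=5$. The lowest Galerkin frequencies reported there are $2.236$ and $4.393$. They are compatible with $\theta=-1$ and not with $\theta=1$. We do not prove that the Galerkin scheme converges.
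\end{remark}

\section{Linear asymptotic stability}\label{sec:semi}

We now fix $\theta=0$. For $v\in L^1_{\rm loc}((-\ell,\ell])$, let
\[
\xi=\frac1U\int_z^\ell v,\qquad\text{so that}\qquad v=-(U\xi)'.
\]
Thus $\xi$ is the displacement field that produces $v$. Let $\cH$ be the Hilbert space of those $v$ for which $\xi'$ is locally absolutely continuous and
\[
\|v\|_{\cH}^2=|\xi(0)|^2+\int_I(\ell+z)^{2(p+1)\alpha-1}\bigl(|\xi'|^2+ab\,|\xi''|^2\bigr)\dd z<\infty .
\]
This norm controls $v$ locally uniformly in $I$. The space contains $U'$, $\partial_cU$ and $C_c^\infty(I\setminus\{0\})$. For $r>1/2$ it contains all of $C_c^\infty(I)$. The generator is
\[
\cA v=-j',\qquad D(\cA)=\{v\in\cH:\ v\text{ regular},\ j'\in\cH,\ j(\ell)=0\}.
\]

\begin{theorem}[Linear asymptotic stability]\label{thm:main}
Let $p>1$ and $pr>1$. The operator $\cA$ generates a strongly continuous semigroup on $\cH$, which is compact for $t>0$. Its spectrum consists of $0$, with generalised eigenspace $\operatorname{span}\{U',\partial_cU\}$, and the algebraically simple eigenvalues $-\nu_n$. There are bounded linear functionals $c_1,x_1$ on $\cH$ and a constant $C$ such that
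\begin{equation}\label{eq:decay}
\bigl\|e^{t\cA}v_0-c_1(v_0)\,(\partial_cU-tU')+x_1(v_0)\,U'\bigr\|_{\cH}\le Ce^{-\nu_1t}\|v_0\|_{\cH},\qquad t\ge0 .
\end{equation}
The rate is sharp. If $v_0\in\cH$ is integrable, then $c_1(v_0)=\int_IWv_0\big/\int_IW\partial_cU$.
\end{theorem}

The proof occupies the next three subsections. It is carried out in a variable that contains the dispersive flux $G$, because the energy of this variable is not affected by the crest.

\subsection{Adapted coordinates}

Say that $f$ has \emph{size} $s$ at an edge if $d^{-s}f\in L^2(\dd z/d)$ near it. Put $\tau=m$ on $z>0$ and $\tau=\frac32-m$ on $z<0$. Let $\cX=L^2(I,\chi\rho_2\dd z)$, where $\chi$ is a positive $C^1$ function with
\begin{equation}\label{eq:chi}
\chi\propto d^{-(m+m_2-1)}\ \text{ near the front},\qquad\chi\propto d^{\,m+m_1-2}\ \text{ near the rear}.
\end{equation}
Then $\chi\rho_2\simeq d^{-2\tau}$. All such $\chi$ give equivalent norms, and we make a definite choice in Lemma~\ref{lem:energy}.

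For $X\in\cX$ and $\tK=J_3J_1J_2$, we have the following sizes, with bounds in terms of $\|X\|_{\cX}$:
\begin{equation}\label{eq:hardy}
\begin{array}{lcccc}
\toprule
&X&J_2X&J_1J_2X&\tK X\\
\midrule
\text{front}&m-\frac12&m_2-\frac12&-\frac12&m+\frac12\\[2pt]
\text{rear}&1-m&1-m_1&1&2-m\\
\bottomrule
\end{array}
\end{equation}
Each step is Hardy's inequality. It applies because the resulting exponent is positive at the edge where the integral starts and negative at the other edge. For $f=J_1J_2X$ or $f=\tK X$, the functions $df'$ and $d^2f''$ have the same size as $f$.

Given $v\in\cH$, let $\psi=-\int_z^\ell pU^{p+1}\xi'$, which agrees with \eqref{eq:psi}, and define
\[
\Xi=\xi(0)-\frac{\psi(0)}{pA^{p+1}},\qquad\Pi=\frac{\psi(-\ell)}{\phi(-\ell)},\qquad X=D_2D_1(\psi/\phi).
\]

\begin{lemma}[Reduction]\label{lem:coord}
The map $v\mapsto(\Xi,\Pi,X)$ is an isomorphism of $\cH$ onto $\mathbb C^2\times\cX$, and
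\begin{equation}\label{eq:inv}
\psi=\phi\,(\Pi-J_1J_2X).
\end{equation}
Let $\cB=-\tK^{-1}$, with domain $\tK\cX$. Then $v\in D(\cA)$ if and only if $X\in D(\cB)$, and in these coordinates
\begin{equation}\label{eq:tri}
\cA(\Xi,\Pi,X)=\Bigl(-\frac{(p-1)c}{pA^{p+1}}\,\psi'(0),\ 0,\ \cB X\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Membership in $\cH$ means that $\psi'$ and $d\psi''$ have size $m-\frac32$ at the front and size $0$ at the rear, and that $b|\psi''|^2$ is locally integrable in $I$. It follows that $\psi$ has size $m-\frac12$ at the front and a finite limit at the rear. The first formula in \eqref{eq:polya} then gives $X\in\cX$; at the crest we use that $\beta N'$ is bounded.

Conversely, given $\Pi$ and $X$, define $\psi$ by \eqref{eq:inv}. It has the required sizes by \eqref{eq:hardy}. The bound at the crest follows by solving \eqref{eq:polya} for $\beta\psi''$. The map is injective, because $X=0$ forces $\psi\in\operatorname{span}\{\phi,W\}$ and $W$ does not have size $m-\frac12$ at the front.

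Let $v\in D(\cA)$, and mark the quantities associated with $\cA v$ by a dot. Then $\dot\xi=j/U$. By \eqref{eq:R} and Theorem~\ref{thm:fact}(i), $\cL\psi-\dot\psi$ is constant, so $\cL\psi$ has finite limits at both edges. Now
\[
X'=-\frac{\rho_3}{\phi}\,\cL\psi .
\]
A non-zero limit at the front would give $|X|\ge Cd$ there, and one at the rear would give $|X|\sim Cd^{1-m}$. Both contradict $X\in\cX$. Hence $\cL\psi=\dot\psi$ and $\dot\Pi=0$. By \eqref{eq:inv}, $X'=\rho_3J_1J_2\dot X$. Since $X\in\cX$ forces $X(\ell)=0$, we get $X=-\tK\dot X$.

Conversely, let $X=-\tK f$ with $f\in\cX$. Then $\cL\psi=-\phi J_1J_2f$, so $v$ is regular by Theorem~\ref{thm:fact}(i). Moreover $pU^{p+1}(j/U)'=(\cL\psi)'$. By the first part, $j/U$ is the displacement of an element of $\cH$. In particular it is bounded at the front, so $j(\ell)=0$ and $v\in D(\cA)$.

At the crest, $\psi'(0)=-A\eta(0)$, so $R(0)=(c-A^{p-1})\psi'(0)$. Also $\dot\psi(0)=pA^pj(0)-(p+1)R(0)$ and $\dot\xi(0)=j(0)/A$. Thus $\dot\Xi=(p+1)R(0)/(pA^{p+1})$, which gives \eqref{eq:tri}.
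\end{proof}

\subsection{The energy inequality}

Let $\cY$ be the space with norm
\[
\|X\|_{\cY}^2=\int_Id^{-2\tau}\bigl(d\,|X'|^2+d^{-1}|X|^2\bigr)\dd z .
\]
It embeds compactly in $\cX$, by the Arzel\`a--Ascoli theorem in the interior and the extra factor $d^{-1}$ at the edges. By \eqref{eq:hardy}, $\tK$ maps $\cX$ boundedly into $\cY$. So $\tK$ is compact on $\cX$.

\begin{lemma}[Dissipation]\label{lem:energy}
The weight $\chi$ can be chosen so that, for some $\varepsilon_0,C>0$,
\begin{equation}\label{eq:garding}
\re\langle\cB X,X\rangle_{\cX}\le-\varepsilon_0\|X\|_{\cY}^2+C\|X\|_{\cX}^2,\qquad X\in D(\cB).
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
\mathsf a=\frac\chi{2\rho_1\rho_3}\Bigl(\log\frac{\chi^3\rho_3}{\rho_1}\Bigr)',\qquad\mathsf b=-\frac12(D_3D_1\chi)'.
\]
Near each edge, \eqref{eq:chi} and Theorem~\ref{thm:fact}(iii) give
\[
\mathsf a=C_1(A_0+o(1))\,d^{1-2\tau},\qquad\mathsf b=C_1(B_0+o(1))\,d^{-1-2\tau},
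\]
with a common constant $C_1>0$ and the following values:
\[
\begin{array}{lccc}
\toprule
&A_0&B_0&A_0\tau^2+B_0\\
\midrule
\text{front}&m+m_2-2&-(m+m_2-1)\,m(m-1)&m(m_2-1)\\[2pt]
\text{rear}&m+m_1-\frac52&-(m+m_1-2)(m-2)(m-\frac32)&\frac12(m-\frac32)(m_1-\frac12)\\
\bottomrule
\end{array}
\]
Since $m_1,m_2>1$, both $A_0$ and $A_0\tau^2+B_0$ are positive at both edges.

The quotient $\rho_3/\rho_1=\phi^3/h$ is of class $C^1$ in $I$. Near the crest take $\chi\propto1+C_2\int_0^z\rho_1$ with $C_2$ large. Then $\mathsf a>0$ and $\mathsf b=0$ there. The condition $\mathsf a>0$ is a pointwise lower bound on $\chi'/\chi$. We can therefore join the three local choices of $\chi'/\chi$ by a partition of unity. This produces a weight $\chi$, smooth away from the crest, for which $\mathsf a$ is continuous and positive and $\mathsf b$ is locally bounded on $I$.

For $X\in D(\cB)$ we have $\cB X=-D_2D_1D_3X$. Integration by parts gives
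\begin{align*}
\re\langle\cB X,X\rangle_{\cX}&=\re\int_I\Bigl(\frac{\chi\rho_3}{\rho_1}\,\overline{D_3X}+(D_1\chi)\overline X\Bigr)(D_3X)'\dd z\\
&=-\int_I\bigl(\mathsf a|X'|^2+\mathsf b|X|^2\bigr)\dd z .
\end{align*}
There is no contribution from the crest, since $X$, $D_3X$, $D_1D_3X$, $\chi\rho_3/\rho_1$, $D_1\chi$ and $D_3D_1\chi$ are absolutely continuous across it. The boundary terms at the edges are bounded by $Cd^{-2\tau}(|X|^2+|dX'|^2+|d^2X''|^2)$. By \eqref{eq:hardy}, $X$, $dX'$ and $d^2X''$ have size $\tau+\frac12$. So these terms tend to zero along a sequence.

Writing $X=d^\tau Z$ and expanding the square gives, at each edge, the Hardy inequality
\[
\int_{d<\delta}d^{1-2\tau}|X'|^2\ge\tau^2\int_{d<\delta}d^{-1-2\tau}|X|^2-|\tau|\,\delta^{-2\tau}\,|X|^2\big|_{d=\delta}.
\]
Fix $\delta$ small. By the positivity of $A_0$ and $A_0\tau^2+B_0$, the integral of $\mathsf a|X'|^2+\mathsf b|X|^2$ over $d<\delta$ controls the corresponding part of $\|X\|_{\cY}^2$, up to the values of $|X|^2$ at $d=\delta$. On $d\ge\delta$, $\mathsf a$ is bounded below and $\mathsf b$ is bounded. Moreover, for every $\varepsilon>0$,
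\[
\sup_{d\ge\delta}|X|^2\le\varepsilon\int_{d\ge\delta}|X'|^2+C_\varepsilon\|X\|_{\cX}^2 .
\]
These estimates together prove \eqref{eq:garding}.
\end{proof}

\subsection{The semigroup}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Generation.} By \eqref{eq:garding}, $\cB-C$ is dissipative and $\lambda-\cB$ is injective for $\lambda>C$. It is also surjective, by the Fredholm alternative for $1+\lambda\tK$. The Lumer--Phillips theorem in a Hilbert space \cite[Section II.3]{EN} shows that $\cB$ generates a strongly continuous semigroup.

\emph{Compactness.} Integrating \eqref{eq:garding} in time and using density gives
\[
\int_0^t\|e^{s\cB}X\|_{\cY}^2\dd s\le C_t\|X\|_{\cX}^2 .
\]
Since $\cY\subset\cX$ is compact and $\tK$ is injective, for every $\varepsilon>0$ we have $\|X\|_{\cX}^2\le\varepsilon\|X\|_{\cY}^2+C_\varepsilon\|\tK X\|_{\cX}^2$. Let $X_n\to0$ weakly. Then $\tK e^{s\cB}X_n=e^{s\cB}\tK X_n\to0$ uniformly on $[0,t]$. Hence $\int_0^t\|e^{s\cB}X_n\|_{\cX}^2\dd s\to0$. The semigroup property gives $e^{t\cB}X_n\to0$, so $e^{t\cB}$ is compact for $t>0$.

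\emph{Spectrum.} We have $KJ_1J_2=J_1J_2\tK$ and $\tK J_3=J_3K$. By \eqref{eq:hardy}, $J_1J_2$ maps $\cX$ injectively into $L^2(I)$, and $K$ maps $L^2(I)$ into $C(\bar I)$. So $J_1J_2$ embeds each generalised eigenspace of $\tK$ with non-zero eigenvalue into the corresponding one of $K$. Conversely, such a generalised eigenfunction of $K$ is the image under $K$ of a bounded function, and is therefore $O(d)$ at the rear. Hence $J_3$ maps it, injectively, into $\cX$. The two operators thus have the same non-zero eigenvalues and multiplicities.

By Theorem~\ref{thm:evans}, the spectrum of $\cB$ consists of the simple eigenvalues $-\nu_n$. The spectral decomposition of compact semigroups \cite[Section V.3]{EN} now gives $\|e^{t\cB}\|\le Ce^{-\nu_1t}$.

\emph{Return to $v$.} In \eqref{eq:tri}, $\psi'(0)$ is a bounded functional of $(\Pi,X)$. So $\cA$ is a bounded triangular perturbation of $\operatorname{diag}(0,0,\cB)$, and the statements on generation, compactness and spectrum carry over. Along the flow, $\Pi$ is constant and $X=O(e^{-\nu_1t})$. Since $\phi'(0)=-pA^{p+1}$,
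\[
\frac{\mathrm d\Xi}{\mathrm dt}=(p-1)c\,\Pi+O(e^{-\nu_1t}).
\]
By Remark~\ref{rem:psi}, $-U'$ has coordinates $(1,0,0)$, while $\partial_cU$ has $\Pi=1/((p-1)c)$ and $X=0$. This proves \eqref{eq:decay} with $c_1=(p-1)c\,\Pi$. The formula for $c_1$ follows from \eqref{eq:psi}. The eigenfunction for $-\nu_1$ shows that the rate is sharp.
\end{proof}

The norm of $\cH$ is weak at the rear. For smoother data we also obtain convergence in $L^1$, and a solution on the whole line.

\begin{corollary}[The shelf]
There is an integer $n$ such that the following holds for all $v_0\in D(\cA^{n+1})$, in particular for $v_0\in C_c^\infty(I\setminus\{0\})$. The remainder in \eqref{eq:decay} is $O(e^{-\nu_1t})$ in $L^1(I)$, and $j(-\ell,t)=O(e^{-\nu_1t})$. Extend $v=e^{t\cA}v_0$ by
\[
v(z,t)=-\frac1c\,j\Bigl(-\ell,\ t+\frac{z+\ell}c\Bigr)\qquad\text{for }-\ell-ct<z<-\ell,
\]
and by zero elsewhere. The result solves the linearised equation on $\R$ in the sense of distributions. The shelf is at rest in the laboratory frame, and its mass tends to $\int_Iv_0-c_1(v_0)\,\partial_cM_0$.
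\end{corollary}

\begin{proof}
If $v\in D(\cA^n)$, Lemma~\ref{lem:coord} gives $\Lambda/\phi\in K^{n-1}L^2(I)$. Let $f$ be bounded and $O(d^s)$ at the rear. By Theorem~\ref{thm:fact}(iii), $Kf=O(d^{s+1})$ there if $0\le s<m_1-1$, and $Kf=O(d^{m_1})$ if $s>m_1-1$. In the borderline case we lower $s$ slightly. So for $n$ large, $\Lambda=O(W)$ at both edges. Lemma~\ref{lem:edge} gives $v\in L^1(I)$ and $\eta,G\to0$.

By the closed graph theorem, $D(\cA^n)$ embeds continuously in $L^1(I)$. The remainder in \eqref{eq:decay} is itself an orbit of the semigroup, so it decays in the norm of $D(\cA^{n+1})$. This gives the $L^1$ bound, and also the bound on $j(-\ell,t)=\int_Iv_t$. The extension satisfies $v_t=cv'$ outside $I$, and $\eta,G,j$ have no jumps at the edges. The last assertion is conservation of mass.
\end{proof}

\section{Discussion}\label{sec:disc}

Linear stability does not distinguish regular compactons from cusped ones. The cusp curve $r(p-1)=2$ plays no part in the proofs, and neither does the limit-circle threshold $pr=2r+3$ of the factor $\mathcal S$ found in \cite{V}. The edges enter only through the inequalities $m_1>1$ and $m_2>1$, which hold for every compacton. The crest enters through the local integrability of $1/b$. Neither degeneracy produces unbounded high-frequency growth in $\cH$.

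The positivity of the factorisation comes from $\kappa>0$, which says that the invariant $\int U^{p+1}\propto A^\kappa$ increases with the speed. The mass $M_0\propto A^{1+\sigma}$ need not do so. It decreases when $1/p<r<(p-1)/(p+1)$, a range that is non-empty for $p>1+\sqrt2$, and these compactons are linearly stable as well.

The same wave has a real spectrum on the line and an imaginary one in a periodic box. Formula \eqref{eq:blaschke} explains why. A compacton transmits each frequency of the incoming flux with unchanged amplitude and a phase lag $\Theta(\omega)$. Decay occurs when the transmitted flux is allowed to escape. Neutral modes in a periodic computation are therefore consistent with exponential relaxation on the line.

The results have three limits. For $\theta\ne0$ we have located the eigenvalues but have not constructed the evolution. Theorem~\ref{thm:main} is a statement in $\cH$, and we make no claim about unweighted Sobolev spaces. Finally, we do not prove nonlinear stability. The shelf has small amplitude and can change sign, which is the regime where degenerate dispersive equations can be ill-posed \cite{ASWY}. A nonlinear theory would first need a notion of solution there.

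\end{document}
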